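# The numbers constructible by marked ruler and compass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the numbers constructible with a compass and a marked ruler. The real ones form the smallest real field closed under taking real roots of polynomials of degree at most six. This proves the converse of Baragar's necessary condition. In particular, every angle can be quinsected, $\sqrt[5]{2}$ is constructible, and the regular $n$-gon is constructible exactly when $\varphi(n)$ has no prime factor greater than 5. A quintic requires at most one use of the marks, and a sextic at most two. We also give an exact criterion in terms of Galois groups.

## 1. Introduction

The basic problem in the theory of geometric constructions is to identify the field that a given set of tools produces. For ruler and compass, it is the closure of $\mathbb Q$ under square roots. Alperin [A] proved that for origami it is the closure under square and cube roots. The same field is produced by conics (Videla [V]) and by the marked ruler alone (see [M]). In real terms, ruler and compass solve the equations of degree at most 2, and origami solves those of degree at most 4.

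The marked ruler used *together with* the compass, as Archimedes used it, is stronger than origami. Identifying its field is, in the words of Robertson and Snyder [RS], "a problem that seems to have been known in some form for more than two millennia". We solve it here.

### The rules

Identify the plane with $\mathbb C$. Start from a set of points containing 0 and 1, and let $k\subset\mathbb R$ be the field generated by their coordinates. The classical case is $k=\mathbb Q$. As in [B, BS1], we allow the ruler and compass operations and one more.

> **Insertion** (also called *neusis* or *verging*). Let $O$ be a constructed point, and let each of $C_1,C_2$ be a constructed line or circle. A *position* is a pair $(P_1,P_2)\in C_1\times C_2$ such that $|P_1P_2|=1$ and the line $P_1P_2$ passes through $O$. The two points of any isolated position may be constructed.

Let $\mathcal N$ be the set of constructible points, and put $\mathcal N_{\mathbb R}=\mathcal N\cap\mathbb R$. By the usual ruler and compass constructions, $\mathcal N=\mathcal N_{\mathbb R}+i\mathcal N_{\mathbb R}$ is a field that contains $k$ and is closed under square roots and conjugation. By rescaling a figure, we can insert a segment of any constructed length.

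### The best previous results

- Baragar [B] proved that every constructible number lies in a tower of fields with steps of degree 2, 3, 5 or 6. He also showed that some quintic irrationalities are constructible.
- Benjamin and Snyder [BS1] constructed the regular 11-gon.
- They later showed [BS2] that the real fifth roots of certain cubic irrationals are constructible. They describe this work as part of a program to characterize $\mathcal N$, and they record the constructibility of $\sqrt[5]2$ as open.

To my knowledge, angle quinsection, the regular 25-gon and 31-gon, the general quintic and the general sextic have also remained open.

### New results

**Theorem A.** *A real number $\theta$ is constructible by marked ruler and compass if and only if there is a tower*
$$k=K_0\subset K_1\subset\dots\subset K_m\subset\mathbb R,\qquad \theta\in K_m,\qquad [K_j:K_{j-1}]\le 6 .$$
*Moreover, each real root of a real quintic can be constructed from its coefficients with at most one insertion. For a real sextic, two insertions suffice.*

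The "only if" part is Baragar's. The "if" part and the bounds on insertions are new.

**Corollary B.** *The following hold for marked ruler and compass.*

1. *The regular $n$-gon is constructible from $\{0,1\}$ if and only if $\varphi(n)$ has no prime factor greater than 5.*
2. *Every angle can be divided into $n$ equal parts if and only if $n$ has no prime factor greater than 5. The same condition governs the extraction of $n$th roots of all positive lengths.*
3. *All complex roots of a nonzero polynomial of degree at most 6 over $\mathcal N_{\mathbb R}$ are constructible.*

Thus the regular polygons with 25, 31, 41, 61, 101 and 125 sides are constructible.

For ruler and compass, and for origami, the constructibility of a Galois extension depends only on its degree. Here it depends on the Galois group and on the action of complex conjugation.

Let $G$ be a finite group and let $\sigma\in G$ satisfy $\sigma^2=1$. Call a composition series of $G$ *admissible* if:

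- every term is normalized by $\sigma$;
- every factor is one of $\mathbb Z/2$, $\mathbb Z/3$, $\mathbb Z/5$, $A_5$, $A_6$;
- on every factor $A_6$, the element $\sigma$ acts as conjugation by an element of $S_6$.

**Theorem C.** *Let $L\subset\mathbb C$ be a finite Galois extension of $k$ with group $G$, and let $\sigma\in G$ be complex conjugation. Then $L\subset\mathcal N$ if and only if $G$ has an admissible composition series.*

One consequence is that some quintics over $\mathbb Q(i)$ have no constructible root (§7). So real coefficients are essential in Corollary B(3).

### Method and quoted results

Besides standard algebra and calculus, we use two classical facts.

**Fact 1** (see [M, Chapter 9]). *Each real root of a real polynomial of degree at most 4 can be constructed from its coefficients by ruler, compass and at most one insertion.*

Indeed, square roots reduce the problem to one real cube root or one angle trisection, and each of these takes one insertion.

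**Fact 2** (Hermite 1861, Joubert 1867; see Kraft [K, Theorem 1]). *In characteristic 0, every field extension of degree 5 or 6 has a generator whose minimal polynomial has, respectively, the form*
$$x^5+ax^3+bx+c\qquad\text{or}\qquad x^6+ax^4+bx^2+cx+d .$$

The key observation is that Joubert's sextic is the equation of an insertion between two circles, provided certain inequalities hold (§2). We then show that the generator in Fact 2 can always be chosen to satisfy these inequalities, as long as the extension is real (§4). For this we view the generators as points of a cubic hypersurface, a viewpoint used by Coray [C].

## 2. Two circles solve a sextic

Consider a real polynomial
$$f(x)=x^6+ax^4+bx^2+cx+d, \tag{1}$$
and define
$$f^*(x)=xf'(x)-f(x)=5x^6+3ax^4+bx^2-d. \tag{2}$$
The only odd term of $f$ has cancelled, so $f^*$ is a cubic polynomial in $x^2$.

**Proposition 1.** *Suppose that $f$ has a real root and that $h>0$ satisfies*
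$$f^*(h)=0,\qquad f(h)>0,\qquad f(-h)>0 .$$
*Put*
$$p=\sqrt{\frac{f(h)}{2h^2}},\qquad q=\sqrt{\frac{f(-h)}{2h^2}},\qquad r=\sqrt{\frac{p+q-a-h^2}{2}} .$$
*Then $r$ is real and positive, and*
$$C_1:\ X^2+Y^2-2rX+p=0,\qquad C_2:\ X^2+Y^2-2rY+q=0$$
*are circles of positive radius. A real number $x$ is a root of $f$ if and only if there is a unit vector $u$ with*
$$P_1=(x-h)u\in C_1,\qquad P_2=(x+h)u\in C_2 . \tag{3}$$
*The vector $u$ is determined by $x$. Each real root of $f$ can therefore be constructed from $a,b,c,d,h$ by ruler, compass and one insertion.*

**Proof.** Write $s=x-h$ and $t=x+h$. We expand $f(x)/(st)^2$ in partial fractions. The residues at $h$ and $-h$ are
$$\frac{hf'(h)-f(h)}{4h^3}=\frac{f^*(h)}{4h^3},\qquad
\frac{hf'(-h)+f(-h)}{4h^3}=-\frac{f^*(-h)}{4h^3}.$$
Both vanish, because $f^*$ is even. Hence
$$\frac{f(x)}{s^2t^2}=x^2+a+2h^2+\frac{f(h)}{4h^2s^2}+\frac{f(-h)}{4h^2t^2}.$$
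Multiply by 2, substitute $2x^2=s^2+t^2-2h^2$, and complete the squares. This gives
$$\boxed{\ \frac{2f(x)}{s^2t^2}=\Big(s+\frac ps\Big)^2+\Big(t+\frac qt\Big)^2-4r^2\ } \tag{4}$$

At a real root of $f$ we have $st\ne0$, since $f(\pm h)>0$. There (4) gives $4r^2\ge 4p+4q$. So $r$ is real and positive, and the squared radii $r^2-p$ and $r^2-q$ are positive.

For a unit vector $u=(u_1,u_2)$, condition (3) reads
$$s^2-2rsu_1+p=0,\qquad t^2-2rtu_2+q=0 .$$
Since $p,q\neq0$, this is equivalent to $st\ne0$ and
$$u=\frac1{2r}\Big(s+\frac ps,\ t+\frac qt\Big).$$
By (4), the vector on the right has length 1 exactly when $f(x)=0$.

Finally, any two points $P_1,P_2$ at distance $2h$ on a line through the origin can be written uniquely as $(x-h)u,\ (x+h)u$ with $|u|=1$. So the positions of a segment of length $2h$ inserted between $C_1$ and $C_2$, with $O$ the origin, correspond bijectively to the real roots of $f$. There are at most six positions, so all are isolated. The root is recovered as $x=(|P_2|^2-|P_1|^2)/(4h)$. ∎

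Geometrically, the root is the signed distance from $O$ to the midpoint of the inserted segment.

For a quintic $g=x^5+ax^3+bx+c$, we apply the proposition to $f=xg$. Then $f^*=x^2g'$, and the conditions on $h>0$ become
$$g'(h)=5h^4+3ah^2+b=0,\qquad g(-h)<0<g(h). \tag{5}$$
In this case $h$ is found by square roots alone.

## 3. Two explicit constructions

**Quinsecting an angle.** Let $0<\psi<\pi$. Then $2\cos(\psi/5)$ is the largest root of
$$g(x)=x^5-5x^3+5x-2\cos\psi .$$
Take $h=(\sqrt5-1)/2$. Then $g'(h)=0$ and $g(\pm h)=\pm2-2\cos\psi$, so (5) holds. Proposition 1 gives
$$p=\sqrt{1+\sqrt5}\,\sin\frac\psi2,\qquad q=\sqrt{1+\sqrt5}\,\cos\frac\psi2,\qquad r^2=\frac{p+q+5-h^2}{2}.$$

Draw the circle with centre $(r,0)$ and radius $\sqrt{r^2-p}$, and the circle with centre $(0,r)$ and radius $\sqrt{r^2-q}$. Insert a segment of length $\sqrt5-1$ between them, on a line through the origin. In one of its positions, its midpoint is at distance $2\cos(\psi/5)$ from the origin.

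The choice $\psi=72^\circ$ yields the regular 25-gon. Numerically,
$$p\approx1.05737,\quad q\approx1.45535,\quad r\approx1.88822,\quad u\approx(0.56156,\,0.82744),$$
and the marks lie at $P_1\approx1.31913\,u$ and $P_2\approx2.55520\,u$. The midpoint is at distance $2\cos(2\pi/25)\approx1.93717$.

**The fifth root of 2.** Let $w=\sqrt[5]2$ and $\eta=2w-w^2-2w^3+w^4$. Expanding with $w^5=2$ gives $\eta^2=16+4w-4w^2-2w^3-7w^4$, and then
$$\eta^5-40\eta^3+580\eta+180=0,\qquad w=\frac{2\eta^2-12\eta+170}{160+24\eta-11\eta^2}.$$
Take $g=x^5-40x^3+580x+180$ and $h=\sqrt{12-2\sqrt7}$. Then $g'(h)=0$ and
$$g(\pm h)=180\pm h(272+32\sqrt7),$$
so (5) holds. One insertion constructs $\eta$, and hence $\sqrt[5]2$.

## 4. Reaching the required form

Call a sextic of the form (1) *good* if $f^*$ has a **simple** root $h>0$ with $f(h)>0$ and $f(-h)>0$. Call a quintic $g=x^5+ax^3+bx+c$ *good* if $xg$ is good.

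A simple real root persists under small real changes of the coefficients, and it moves continuously. So goodness is an open condition on $(a,b,c,d)$ in degree 6, and on $(a,b,c)$ in degree 5.

**Lemma 2.** *Let $n\in\{5,6\}$, and let $1\le m\le n$ with $m\equiv n\pmod 2$. There is a good squarefree real polynomial of degree $n$ with exactly $m$ real roots.*

**Proof.** We give examples, all with $h=1$. For $n=5$, take the following.

| $m$ | $g$ | $g'$ | $g(-1)$ | $g(1)$ |
|---|---|---|---|---|
| 1 | $x^5-\frac{25}3x^3+20x$ | $5(x^2-1)(x^2-4)$ | $-38/3$ | $38/3$ |
| 3 | $x^5-\frac{25}3x^3+20x+7$ | $5(x^2-1)(x^2-4)$ | $-17/3$ | $59/3$ |
| 5 | $x^5-\frac{50}3x^3+45x$ | $5(x^2-1)(x^2-9)$ | $-88/3$ | $88/3$ |

Each is good, since (5) holds and 1 is a simple root of $g'$. The first and third are $x$ times a quadratic in $x^2$. That quadratic has negative discriminant in the first case and two distinct positive roots in the third. The second polynomial has critical values $5/3,\,-17/3,\,59/3,\,37/3$ at $x=-2,-1,1,2$. So it is squarefree and has three real roots.

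For $n=6$, take $f(x)=F(x^2)$ with $F$ as below. Then $f(\pm1)=F(1)$, $f^*(1)=2F'(1)-F(1)$ and $(f^*)'(1)=2F'(1)+4F''(1)$.

| $m$ | $F(y)$ | $F(1)$ | $F'(1)$ | $(f^*)'(1)$ |
|---|---|---|---|---|
| 2 | $(y-\frac13)(y^2-4y+5)$ | $4/3$ | $2/3$ | $-28/3$ |
| 4 | $(y+\frac15)(y-5)(y-13)$ | $288/5$ | $144/5$ | $-304/5$ |
| 6 | $(y-\frac12)(y-2)(y-3)$ | $1$ | $1/2$ | $-19$ |

Each $f$ is good, and the factorizations show that it is squarefree with $m$ real roots. ∎

A subfield $K\subset\mathbb R$ is *Euclidean* if it contains the square roots of its positive elements. Let $E/K$ be a field extension of degree $n$, and put $E_{\mathbb R}=E\otimes_K\mathbb R$. This is a product of copies of $\mathbb R$ and $\mathbb C$, and its trace form is nondegenerate.

By Newton's identities, an element $v\in E_{\mathbb R}$ satisfies
$$\operatorname{Tr}v=\operatorname{Tr}v^3=0$$
if and only if its characteristic polynomial has no $x^{n-1}$ or $x^{n-3}$ term. For $n=5,6$ these are exactly the forms in Fact 2. Put
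$$V=\{v\in E_{\mathbb R}:\operatorname{Tr}v=0\},\qquad M=\{v\in V:\operatorname{Tr}v^3=0\}.$$

**Lemma 3.** *Let $K$ be Euclidean and $n\in\{5,6\}$. Every $\xi\in M$ with squarefree characteristic polynomial lies in the closure of $E\cap M$.*

**Proof.** By Fact 2 there is a nonzero $j\in E\cap M$. It is a unit of $E_{\mathbb R}$. We will intersect $M$ with lines in the direction $j$.

*Step 1: we may assume that $\operatorname{Tr}(j\xi^2)\ne0$.* Let $U$ be any open neighbourhood of $\xi$ in $M$ on which the characteristic polynomial remains squarefree. For $v\in U$, the elements $1$ and $v^2$ are linearly independent. So $U$ is a smooth manifold of dimension $n-2\ge3$. Its tangent space at $v$ is the orthogonal complement of $\{1,v^2\}$ for the trace form.

Suppose that $\operatorname{Tr}(jv^2)=0$ throughout $U$. Differentiating shows that $jv$ is orthogonal to the tangent space at $v$. Hence
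$$jv=\alpha(v)+\beta(v)v^2$$
for smooth real functions $\alpha,\beta$ on $U$.

For fixed real numbers $\alpha,\beta$, the equation $\beta v^2-jv+\alpha=0$ has only finitely many solutions in $E_{\mathbb R}$, because every component of $j$ is nonzero. So $(\alpha,\beta):U\to\mathbb R^2$ is a smooth map with finite fibres. Since $\dim U\geq3$, this contradicts the constant rank theorem, applied near a point of maximal rank.

Thus $\xi$ is a limit of points $v\in M$ with squarefree characteristic polynomial and $\operatorname{Tr}(jv^2)\ne0$. It suffices to prove the lemma for such points.

*Step 2: approximation.* The $K$-vector space $E\cap V$ spans $V$ over $\mathbb R$, so it is dense in $V$. Choose $y_\nu\in E\cap V$ with $y_\nu\to\xi$. Since $\operatorname{Tr}j^3=0$, the polynomial
$$Q_\nu(\lambda)=\operatorname{Tr}\big((y_\nu+\lambda j)^3\big)\in K[\lambda]$$
has degree at most 2. Its coefficients converge to those of
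$$3\lambda\operatorname{Tr}(j\xi^2)+3\lambda^2\operatorname{Tr}(j^2\xi),$$
which has a simple zero at $\lambda=0$.

So for large $\nu$, the polynomial $Q_\nu$ is nonzero and has a real zero $\lambda_\nu$, with $\lambda_\nu\to0$. Since $K$ is Euclidean, $\lambda_\nu\in K$. The elements $y_\nu+\lambda_\nu j$ lie in $E\cap M$ and converge to $\xi$. ∎

**Proposition 4.** *Let $K\subset E\subset\mathbb R$ be fields, with $K$ Euclidean and $[E:K]=n\in\{5,6\}$. Then $E=K(\eta)$ for some $\eta$ whose minimal polynomial over $K$ is good.*

**Proof.** We have $E_{\mathbb R}\cong\mathbb R^m\times\mathbb C^{(n-m)/2}$, and $m\ge1$ because $E\subset\mathbb R$. Let $f_0$ be the polynomial of Lemma 2 for this $n$ and $m$. There is an isomorphism of $\mathbb R$-algebras $\mathbb R[x]/(f_0)\cong E_{\mathbb R}$. The image $\xi$ of $x$ has characteristic polynomial $f_0$, so $\xi\in M$.

By Lemma 3 we can choose $\eta\in E\cap M$ arbitrarily close to $\xi$. Its characteristic polynomial lies in $K[x]$, has the form in Fact 2, and is arbitrarily close to $f_0$. For a close enough choice it is good and squarefree. The characteristic polynomial of an element of $E$ is a power of its minimal polynomial. So here the two coincide, and $\eta$ generates $E$. ∎

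## 5. Proof of Theorem A

### Sufficiency and the number of insertions

Let $\theta$ be a real root of a nonzero polynomial of degree at most 6 whose coefficients are constructed real numbers. Let $K$ be the smallest Euclidean field containing the coefficients. Every element of $K$ is obtained from them by ruler and compass. Put $n=[K(\theta):K]$.

If $n\le4$, apply Fact 1. Otherwise, Proposition 4 gives a generator $\eta$ of $K(\theta)$ with good minimal polynomial. Since $\theta$ is a polynomial in $\eta$ over $K$, it suffices to construct $\eta$.

- If $n=5$, then $h\in K$ by (5). Proposition 1 constructs $\eta$ with one insertion.
- If $n=6$, then by (2) the number $h^2$ is a real root of a cubic over $K$. Fact 1 constructs $h$ with at most one insertion. Proposition 1 then constructs $\eta$ with one more.

This proves the bounds on insertions. By induction, every field in a tower as in Theorem A is contained in $\mathcal N_{\mathbb R}$.

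### Necessity

This is Baragar's theorem. We include a proof, since it matters that the tower is real.

Suppose that all points constructed so far have coordinates in a field $K\subset\mathbb R$. A ruler and compass step needs at most a real quadratic extension.

For an insertion, translate $O$ to the origin and write the two curves as
$$\varepsilon_i|P|^2-A_i\cdot P+p_i=0,\qquad \varepsilon_i\in\{0,1\},\quad A_i\in K^2,\quad p_i\in K.$$
Write a position as $P_1=su$, $P_2=(s+1)u$ with $|u|=1$. For $s\ne0,-1$, the conditions are
$$A_1\cdot u=X(s):=\frac{\varepsilon_1s^2+p_1}{s},\qquad 
A_2\cdot u=Y(s):=\frac{\varepsilon_2(s+1)^2+p_2}{s+1}. \tag{6}$$

Let $(s_0,u_0)$ be an isolated position. We claim that $[K(s_0):K]\le6$. We may assume $s_0\neq0,-1$. Since the position is isolated, $A_1$ and $A_2$ are not both zero.

If $A_1,A_2$ are independent, then (6) expresses $u$ as a vector of polynomials in $s$ of degree at most 3, divided by $s(s+1)$. The condition $|u|^2=1$ becomes an equation of degree at most 6. It is not an identity, since the position is isolated.

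If they are dependent, say $A_1\ne0$ and $A_2=\mu A_1$; the other case is symmetric. Then $s_0$ satisfies $Y(s)=\mu X(s)$, an equation of degree at most 3. If this is an identity, (6) reduces to $A_1\cdot u=X(s)$. Isolation then forces $s_0$ to satisfy $X(s)^2=|A_1|^2$, and prevents this equation of degree at most 4 from being an identity. The claim follows.

Finally, $u_0$ is an isolated solution of $|u|^2=1$ together with linear equations over $K(s_0)$. Its coordinates therefore lie in a real extension of $K(s_0)$ of degree at most 2. Induction on the number of steps gives the tower. ∎

## 6. Proof of Corollary B

**(1)** By Theorem A, the degree of a real number constructible from $\{0,1\}$ has no prime factor greater than 5. For $n\ge3$, the field $\mathbb Q(\cos(2\pi/n))$ is a real abelian extension of degree $\varphi(n)/2$. This gives necessity. If the condition holds, this field has a tower of real subfields with steps of degree 2, 3 or 5, which gives sufficiency.

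**(2)** For $\ell\in\{2,3,5\}$, the numbers $\cos(\psi/\ell)$ and $\sqrt[\ell]{y}$ are real roots of polynomials of degree $\ell$ over $\mathbb Q(\cos\psi)$ and $\mathbb Q(y)$, respectively. Iterating gives sufficiency.

Suppose that a prime $\ell\ge7$ divides $n$. Dividing a right angle into $n$ parts twice would construct the regular $\ell^2$-gon, contrary to (1). Also, $\sqrt[n]2$ has degree $n$, so it is not constructible from $\{0,1\}$.

**(3)** By (2), the field $\mathcal N$ contains all complex square, cube and fifth roots of its elements. Hence every polynomial of degree at most 4 over $\mathcal N$ splits in $\mathcal N$. It remains to show that no polynomial of degree 5 or 6 is irreducible over $\mathcal N_{\mathbb R}$.

By Theorem A, such a polynomial has no real root, so it has degree 6. Let $G\subset S_6$ be its Galois group. Complex conjugation $\sigma\in G$ is a product of three disjoint transpositions. Let $\omega$ be an outer automorphism of $S_6$. Then $\omega(\sigma)$ is a transposition, so it fixes four letters.

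Let $G$ act on the six letters through $\omega$. The stabilizer of each of these four letters contains $\sigma$ and has index at most 6. Its fixed field is thus a real extension of $\mathcal N_{\mathbb R}$ of degree at most 6, which equals $\mathcal N_{\mathbb R}$ by Theorem A. So $\omega(G)$ fixes four letters, and $|G|\le2$. This contradicts irreducibility. ∎

## 7. Proof of Theorem C

We use one elementary observation. Suppose $B$ is a normal subgroup of a group with an admissible series $(G_i)$. Each quotient $(G_i\cap B)/(G_{i+1}\cap B)$ embeds $\sigma$-equivariantly as a normal subgroup of the simple group $G_i/G_{i+1}$. So, after repetitions are deleted, the groups $G_i\cap B$ form a composition series of $B$ with the same three properties.

### An admissible series implies constructibility

Let $G=G_0\rhd\dots\rhd G_m=1$ be admissible, and let $L_i$ be the fixed field of $G_i$. Each $L_i$ is stable under $\sigma$, and $L_0=k\subset\mathcal N$. Assume that $L_i\subset\mathcal N$, and put $T=\operatorname{Gal}(L_{i+1}/L_i)$. We show that $L_{i+1}\subset\mathcal N$.

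Suppose $T$ is cyclic of order $\ell\in\{2,3,5\}$. The field $\mathcal N$ contains all $\ell$th roots of its elements. By Kummer theory it has no cyclic extension of degree $\ell$, so $L_{i+1}\subset\mathcal N$.

Suppose $T=A_n$ with $n=5$ or $6$. Let $\Gamma$ be the group of automorphisms of $L_{i+1}$ generated by $T$ and $\sigma$. Its fixed field is $F=L_i\cap\mathbb R\subset\mathcal N_{\mathbb R}$. Conjugation on $T$ defines a homomorphism $\Gamma\to S_n$ extending the inclusion of $A_n$. For $n=5$ this uses $\operatorname{Aut}(A_5)=S_5$, and for $n=6$ it uses admissibility.

The stabilizer in $\Gamma$ of a letter has index $n$, so its fixed field is $F(\theta)$ for some $\theta$ of degree $n$ over $F$. By Corollary B(3), all conjugates of $\theta$ over $F$ lie in $\mathcal N$. Since $T$ permutes them faithfully, they generate $L_{i+1}$ over $L_i$. Hence $L_{i+1}\subset\mathcal N$.

### Constructibility implies an admissible series

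Suppose $L\subset\mathcal N$. Apply Theorem A to a primitive element of $L\cap\mathbb R$ over $k$. This gives a real tower $(K_j)$ with $L\cap K_m=L\cap\mathbb R$. Put
$$H_j=\operatorname{Gal}(L/L\cap K_j)\cong\operatorname{Gal}(LK_j/K_j).$$
Then $[H_{j-1}:H_j]=[LK_{j-1}\cap K_j:K_{j-1}]$, so
$$G=H_0\supset H_1\supset\dots\supset H_m=\langle\sigma\rangle,\qquad [H_{j-1}:H_j]\le6 . \tag{7}$$

We prove by induction on $|G|$ that any finite group with a chain (7), where $\sigma^2=1$, has an admissible series. This is clear if $G=\langle\sigma\rangle$. Otherwise we may assume $H_1\ne G$. Let $B$ be the kernel of the action of $G$ on the cosets of $H_1$, so that $G/B$ embeds in $S_6$.

Take a chief series of $G/B$. Its terms are normal, hence $\sigma$-stable.

- An abelian chief factor is a vector space over $\mathbb F_\ell$ with $\ell\le5$. Since $\sigma^2=1$, it has a complete $\sigma$-stable flag.
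- A nonabelian chief factor has order dividing 720, so it is $A_5$ or $A_6$. In the latter case $G/B$ is $A_6$ or $S_6$, and $\sigma$ acts through $S_6$.

Thus $G/B$ has an admissible series.

The subgroup $G'=B\langle\sigma\rangle$ lies in $H_1$, so it is smaller than $G$. The groups $G'\cap H_j$ form a chain of type (7). By induction $G'$ has an admissible series, and intersecting with $B$ gives one for $B$. Joining this to the series for $G/B$ completes the proof. ∎

### A complex quintic with no constructible root

Take $k=\mathbb Q$. The polynomial $x^5+x$ has four distinct critical values, so $x^5+x+z$ has Galois group $S_5$ over $\mathbb C(z)$. For indeterminates $u,v$, the elements $u+iv$ and $u-iv$ are algebraically independent. Therefore the splitting field of
$$(x^2+1)(x^5+x+u+iv)(x^5+x+u-iv)\in\mathbb Q(u,v)[x]$$
has degree $2\cdot120^2$. By Hilbert's irreducibility theorem, the same holds for some rational values of $u,v$.

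For the resulting splitting field $L$, we have $\operatorname{Gal}(L/\mathbb Q(i))=S_5\times S_5$, and $\sigma$ exchanges the two factors. The normal subgroup $A_5\times A_5$ then has no $\sigma$-stable composition series. By Theorem C and the observation above, $L\not\subset\mathcal N$.

If one root of $x^5+x+u+iv$ lay in $\mathcal N$, the other four would too, being roots of a quartic over $\mathcal N$. So would their complex conjugates, giving $L\subset\mathcal N$. Hence this quintic has no constructible root.

## 8. A remaining question

Our constructions use insertion between two circles, as the standard rules allow. One can also study the restricted operation in which one of the two curves must be a line, which corresponds to the conchoid of Nicomedes. This paper does not decide whether the restricted operation produces the same field.

## References

[A] R. C. Alperin, *A mathematical theory of origami constructions and numbers*, New York J. Math. 6 (2000), 119–133.

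[B] A. Baragar, *Constructions using a compass and twice-notched straightedge*, Amer. Math. Monthly 109 (2002), 151–164.

[BS1] E. Benjamin and C. Snyder, *On the construction of the regular hendecagon by marked ruler and compass*, Math. Proc. Cambridge Philos. Soc. 156 (2014), 409–424.

[BS2] E. Benjamin and C. Snyder, *Some fifth roots that are constructible by marked ruler and compass*, Rocky Mountain J. Math. 46 (2016), 749–767.

[C] D. F. Coray, *Cubic hypersurfaces and a result of Hermite*, Duke Math. J. 54 (1987), 657–670.

[K] H. Kraft, *A result of Hermite and equations of degree 5 and 6*, J. Algebra 297 (2006), 234–253; arXiv:math/0403323.

[M] G. E. Martin, *Geometric Constructions*, Springer, 1998.

[RS] J. Robertson and C. Snyder, *A simple geometric construction involving ultraradicals*, J. Aust. Math. Soc. 91 (2011), 103–124.

[V] C. R. Videla, *On points constructible from conics*, Math. Intelligencer 19 (1997), no. 2, 53–57.
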